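# Geometric rigidity between Riemannian manifolds: boundaries, rough metrics and hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the Friesecke–James–Müller estimate holds for maps from a Lipschitz body into a closed, or more generally cocompact, Riemannian manifold. Either the linear estimate holds for every $p\in(1,\infty)$, or no Hölder estimate holds at all. The linear estimate holds for all real-analytic targets and for generic targets. This settles two conjectures of Kupferman and Maor. On closed manifolds we prove rigidity for $C^{0,\alpha}$ metrics, with the sharp exponent. Finally, the estimate holds on the whole of $\mathbb H^n$ if and only if $n\ge3$.

## 1. Introduction

Throughout, $n\ge2$ and $1<p<\infty$. A *body* is a connected, relatively compact open set $\Omega$, with Lipschitz or empty boundary, in an oriented Riemannian $n$-manifold $(M,g)$. The *target* $(N,h)$ is a complete, connected, oriented $n$-manifold with $N/\mathrm{Isom}_+(N)$ compact. This includes closed manifolds and homogeneous spaces. Metrics are smooth unless stated otherwise.

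We regard $N$ as a subset of $\mathbb R^m$ through a proper isometric embedding. For $f\in W^{1,p}(\Omega;N)$ put
$$e_f(x)=\operatorname{dist}\big(df(x),SO(T_xM,T_{f(x)}N)\big),\qquad E_p(f)=\|e_f\|_{L^p}.$$
Let $\mathcal I=\{f:e_f=0\text{ a.e.}\}$ be the set of orientation-preserving isometric immersions, with the uniform topology. We compare maps by the intrinsic pointwise distance
$$\mathcal D(f,\varphi)(x)=\inf_\gamma\big\{\operatorname{length}(\gamma)+|P_\gamma\, df(x)-d\varphi(x)|\big\},$$
where $\gamma$ joins $f(x)$ to $\varphi(x)$ and $P_\gamma$ is parallel transport. The *rigidity estimate* says that for every $f\in W^{1,p}(\Omega;N)$ there is $\varphi\in\mathcal I$ with
$$\|\mathcal D(f,\varphi)\|_{L^p}\le C\,E_p(f),\tag{R$_p$}$$
where $C$ is independent of $f$. For compact $N$ the left side is comparable to $\|f-\varphi\|_{W^{1,p}}$.

### Previous results

* Friesecke, James and Müller [FJM] proved the Euclidean estimate. Kupferman, Maor and Shachar [KMS] proved a qualitative Riemannian version and asked for a quantitative one.
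* Chen, Li and Slemrod [CLS, Theorem 3.2] treated $N=\mathbb S^n$ and $p=2$, under a boundary condition and with a constant depending on higher norms of $f$.
* Kupferman and Maor [KM] obtained a constant independent of $f$ for Lipschitz domains in $\mathbb S^n$. Li and Newell [LN] extended this to bodies immersed in $\mathbb S^n$. Kupferman and Maor conjectured that the estimate holds for all Lipschitz $\Omega\subset N$, with $\varphi$ a global isometry, (1) when $N$ is a symmetric space, and (2) for a generic metric on a closed manifold.
* Conti, Dolzmann and Müller [CDM1] proved (R$_p$) when $\Omega=N$ is a smooth closed manifold.
* For bodies with boundary, the same authors [CDM2] proved a uniform $W^{2,m}$ approximation theorem and observed that (R$_p$) can fail. Their example is a flat disc that exactly fills the flat part of a surface. They left rigidity under additional assumptions for future work.

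### New results

Let $\mathfrak k$ be the space of Killing fields of $(\Omega,g)$, with no boundary condition, and let $k=\dim\mathfrak k$.

**Theorem A.** *Suppose $\mathcal I\neq\emptyset$. The following are equivalent.*

1. *(R$_p$) holds for every $p\in(1,\infty)$.*
2. *There are $\theta,C>0$ such that $\inf_{\varphi\in\mathcal I}\|d(f,\varphi)\|_{L^1}\le C\|e_f\|_{L^\infty}^{\theta}$ for all smooth $f:\overline\Omega\to N$ with $e_f\le1$.*
3. *For all $\varphi\in\mathcal I$ and $X\in\mathfrak k$ there are $\varphi_j\in\mathcal I$ and $t_j\downarrow0$ with $(\varphi_j-\varphi)/t_j\to d\varphi\,X$ in $L^1$.*
4. *$\mathcal I$ is a topological manifold of dimension $k$.*

**Corollary B.**

* (a) *If $\mathcal I\ne\emptyset$, then (R$_p$) holds whenever $h$ is real-analytic, or $\partial\Omega=\emptyset$, or $k=0$.*
* (b) *If $N$ is real-analytic and simply connected, then (R$_p$) holds for every body $\Omega\subset N$, with $\varphi\in\mathrm{Isom}_+(N)$.*
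* (c) *On a closed manifold $N$ there is a residual set of smooth metrics for which (R$_p$) holds for every body $\Omega\subset N$, with $\varphi=\mathrm{id}$.*

Homogeneous metrics are analytic. So (b) proves conjecture (1) for all simply connected symmetric spaces, with distances measured intrinsically in the noncompact case. Without simple connectivity one must in general allow $\varphi\in\mathcal I$, as a rotated disc in a flat torus shows. In that form (a) covers all oriented symmetric spaces. Part (c) proves conjecture (2).

The next theorem removes the smoothness assumption from [CDM1].

**Theorem C.** *Let $M\subset\mathbb R^m$ be a smooth, closed, connected, oriented manifold, equipped with any metric $g\in C^{0,\alpha}$, $0<\alpha\le1$. Let $\Phi=(u_1,\dots,u_\nu)$ list orthonormal Laplace eigenfunctions spanning all eigenspaces with eigenvalue at most $\lambda_*$. For $\lambda_*$ large, $\Phi$ is a $C^1$ embedding, and for every $f\in W^{1,p}(M;M)$ there is $\varphi\in\mathrm{Isom}_+(M,g)$ with*
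$$\|d(f,\varphi)\|_{L^p}+\|\Phi\circ f-\Phi\circ\varphi\|_{W^{1,p}}\le C E_p(f),\tag{1.1}$$
$$\|f-\varphi\|_{W^{1,p}}\le C\big(E_p(f)+E_p(f)^\alpha\big).\tag{1.2}$$
*In particular, the linear estimate of [CDM1] holds for Lipschitz metrics. For each $\alpha<1$, the exponent $\alpha$ in (1.2) cannot be improved.*

In $\mathbb R^n$, a whole-space estimate follows from [FJM] by scaling. In $\mathbb H^n$ there is no scaling, and the answer depends on the dimension.

**Theorem D.** *Let $n\ge3$. For every $f\in W^{1,p}_{\rm loc}(\mathbb H^n;\mathbb H^n)$ with $e_f\in L^p(\mathbb H^n)$ there is $\varphi\in\mathrm{Isom}_+(\mathbb H^n)$ with*
$$\|\mathcal D(f,\varphi)\|_{L^p(\mathbb H^n)}\le C(n,p)\,\|e_f\|_{L^p(\mathbb H^n)}.$$
*For $n=2$ this fails for every $p\in(1,\infty)$.*

## 2. Four lemmas

This section covers two cases at once:

* **(S)** the smooth setting of Theorem A, where we put $\alpha=1$;
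* **(H)** the setting of Theorem C, where $\Omega=N=M$ and we put $\mathcal D(f,\psi)=|f-\psi|+|df-d\psi|$.

In case (S), $\mathcal D$ satisfies the triangle inequality, is invariant under isometries, and obeys
$$d(f,\psi)\le \mathcal D(f,\psi)\le d(f,\psi)+|df|+|d\psi|.\tag{2.1}$$
In case (H), (2.1) holds up to constants. If both maps take values in a fixed compact set and $|d\psi|$ is bounded, then
$$\mathcal D(f,\psi)\simeq|f-\psi|+|df-d\psi|.\tag{2.2}$$
This holds because $|P_\gamma v-v|\le C\operatorname{length}(\gamma)|v|$ for paths starting in a compact set.

We use the Euclidean theorem in the following form. Let $U\subset\mathbb R^n$ be a bounded Lipschitz domain and $v\in W^{1,p}(U;\mathbb R^n)$. Then
$$\min_{R\in SO(n)}\|Dv-R\|_{L^p(U)}\le C_0\|\operatorname{dist}(Dv,SO(n))\|_{L^p(U)}.\tag{2.3}$$
The constant is dilation invariant, and uniform over uniformly bi-Lipschitz equivalent domains. See [FJM] and [EPT, §2].

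Lemmas 1–3 adapt arguments of [FJM, KMS] to noncompact targets and rough metrics. Lipschitz constants refer to intrinsic distances.

**Lemma 1 (truncation).** *There are $\Lambda\ge1$, $\varepsilon_0,C>0$ and a compact $K\subset N$ with the following property. If $E_p(f)\le\varepsilon_0$, then there is a $\Lambda$-Lipschitz $f':\overline\Omega\to K$ with*
$$|\{f\ne f'\}|^{1/p}+\|\mathcal D(f,f')\|_{L^p}+E_p(f')\le CE_p(f),$$
*provided that, when $N$ is noncompact, $f$ is first composed with a suitable element of $\mathrm{Isom}_+(N)$.*

*Proof.* Let $\mathcal M$ be the maximal operator on $\Omega$. Apply the pointwise Sobolev inequality [HK, Theorem 3.2] to $d(f,z)$, for $z$ in a countable dense subset of $N$. Since $|df|\le\sqrt n+e_f$, we get, off a null set,
$$d(f(x),f(y))\le C\,d(x,y)\big(1+\mathcal Me_f(x)+\mathcal Me_f(y)\big).\tag{2.4}$$

Put $\varepsilon=E_p(f)$ and $G=\{\mathcal Me_f\le1\}$. Then $|\Omega\setminus G|\le C\varepsilon^p$, and $f|_G$ is $C$-Lipschitz. By cocompactness we may assume that $f(G)$ lies in a fixed compact set. Extend $f|_G$ to a $C$-Lipschitz map $\overline\Omega\to\mathbb R^m$. Every point is within $C\varepsilon^{p/n}$ of $G$. So for small $\varepsilon$ we can compose the extension with the nearest-point projection onto $N$. Call the result $f'$.

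Almost everywhere on $G$ we have $f'=f$ and $df'=df$. Hence $E_p(f')\le C\varepsilon$. The function $w=(|df|+|df'|)1_{\Omega\setminus G}$ has $L^p$ norm at most $C\varepsilon$. The Sobolev function $d(f,f')$ vanishes on $G$, and its gradient is bounded by $w$. Poincaré's inequality and (2.1) finish the proof. ∎

**Lemma 2 (Piola identity).** *Let $u$ be a weak solution of $-\Delta_hu=\lambda u$ on an open set $V\subset N$, with finite $C^1$ norm. Let $U\subset\Omega$ be open and let $f:U\to V$ be $\Lambda$-Lipschitz. Then, for $\zeta\in C_c^\infty(U)$,*
$$\Big|\int\langle d(u\circ f),d\zeta\rangle-\lambda\int(u\circ f)\zeta\Big|\le C(u,\lambda,\Lambda)\int e_f\,(|\zeta|+|d\zeta|).$$

*Proof.* The form $\omega=*du$ is continuous, and so is $d\omega=-\lambda u\,\mathrm{vol}_h$. By mollification, $d(f^*\omega)=f^*d\omega$ in distributions. Thus
$$\int d\zeta\wedge f^*\omega=\lambda\int\zeta\,(u\circ f)\,f^*\mathrm{vol}_h .$$
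Orientation-preserving linear isometries commute with the Hodge star. Therefore $f^*\omega=*d(u\circ f)+O(e_f)$ and $f^*\mathrm{vol}_h=(1+O(e_f))\mathrm{vol}_g$. ∎

**Lemma 3 (compactness).** *Let $f_j$ be $\Lambda$-Lipschitz maps into a fixed compact set, with $e_{f_j}\to0$ in $L^1$. Then a subsequence converges to some $\varphi\in\mathcal I$, uniformly and in $W^{1,q}$ for all $q<\infty$.*

*Elements of $\mathcal I$ are $C^1$, and on $\mathcal I$ uniform convergence implies $C^1(\overline\Omega)$ convergence. In case (S) they extend smoothly to a neighbourhood of $\overline\Omega$.*

*Proof.* Pass to a uniform limit $\varphi$, so that $df_j\to d\varphi$ weakly-$*$ in charts. Convexity of the operator norm gives $\|d\varphi\|_{\rm op}\le1$. Weak continuity of Jacobians gives $\varphi^*\mathrm{vol}_h=\mathrm{vol}_g$. Hence $e_\varphi=0$. Since $|df_j|^2\to n=|d\varphi|^2$ in $L^1$, the differentials converge strongly in $L^2$, and therefore in every $L^q$.

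By Lemma 2, each $\varphi\in\mathcal I$ pulls back harmonic functions to harmonic functions. Harmonic coordinates exist for Hölder metrics [Ta]. Schauder theory then gives uniform interior $C^{1,\beta}$ bounds on $\varphi$ for $\beta<\alpha$, and smoothness in case (S).

In case (S), the equation $\nabla d\varphi=0$ bounds all derivatives on the whole of $\Omega$, uniformly for maps with values in a fixed compact set. Stein's extension theorem, followed by projection onto $N$, gives the extension. ∎

The next lemma is the main local step. It holds up to the boundary and requires no smoothing of $f$.

**Lemma 4.** *Fix $\varphi\in\mathcal I$ and $\Lambda$. There are $\delta,C>0$ such that, if $f$ is $\Lambda$-Lipschitz, $\psi\in\mathcal I$, and both are uniformly within $\delta$ of $\varphi$, then*
$$\|df-d\psi\|_{L^p}\le C\big(E_p(f)+\big\||f-\psi|^\alpha\big\|_{L^p}\big).$$

*Proof.* Fix $x_0\in\overline\Omega$. Choose oriented charts centred at $x_0$ and $\varphi(x_0)$ in which $g(0)=h(0)=D\varphi(0)=I$. There are arbitrarily small neighbourhoods of $x_0$ whose intersections $U$ with $\Omega$ satisfy (2.3) with one constant $C_0$. Indeed, take balls if $x_0\in\Omega$, and boundary cylinders of fixed aspect ratio otherwise.

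Given a small $\eta>0$, Lemma 3 lets us choose $U$ and $\delta$ so that $g$, $h\circ f$, $H:=h\circ\psi$ and $P:=D\psi$ are all within $\eta$ of $I$ on $U$. In these coordinates put $u=f-\psi$ and $W=Du$, so that $|W|\le C$. We have $P^THP=g$ and $|h\circ f-H|\le C|u|^\alpha$. Hence
$$(P+W)^TH(P+W)-P^THP=O(e_f+|u|^\alpha).$$
The left side equals $W^THP+P^THW+W^THW$. It therefore differs from $(I+W)^T(I+W)-I$ by $O(\eta|W|)$.

If $\det(I+W)>0$, then $\operatorname{dist}(I+W,SO(n))\le|(I+W)^T(I+W)-I|$. If $\det(I+W)\le0$, then $e_f\ge1/2$, because $|Df-(I+W)|\le\eta$. In both cases
$$\operatorname{dist}(I+W,SO(n))\le C_1\big(e_f+|u|^\alpha+\eta|W|\big),$$
with $C_1$ independent of $\eta$ and $U$. Applying (2.3) to $x\mapsto x+u(x)$ gives a constant matrix $B$ with
$$\|W-B\|_{L^p(U)}\le S:=C_0C_1\big\|e_f+|u|^\alpha+\eta|W|\big\|_{L^p(U)}.$$

Take $\chi\in C_c^\infty(U;[0,1])$ with $\int\chi\ge|U|/2$. The identity
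$$B\int\chi=\int\chi(B-W)-\int u\otimes D\chi$$
gives $\|B\|_{L^p(U)}\le2S+C_U\|u\|_{L^p(U)}$. Thus $\|W\|_{L^p(U)}\le3S+C_U\|u\|_{L^p(U)}$.

Fix $\eta$ with $3C_0C_1\eta\le1/2$, absorb the term $\eta|W|$, and use $|u|\le C|u|^\alpha$. Finitely many such neighbourhoods cover $\overline\Omega$. ∎

## 3. Proof of Theorem A and Corollary B

A weak solution of $\mathcal L_Xg=0$ is smooth in $\Omega$. Along any curve, $(X,\nabla X)$ solves a linear ODE whose coefficients are controlled by the curvature. Since $\Omega$ has finite inner diameter, $X$ and all its derivatives are bounded. Thus $k\le n(n+1)/2$, and each $X\in\mathfrak k$ extends to a smooth, compactly supported field on $M$. The extension need not be Killing outside $\Omega$.

Fix an $L^2$-orthonormal basis $X_1,\dots,X_k$ of $\mathfrak k$. For a given $\varphi\in\mathcal I$ define
$$\pi(f)=\Big(\int_\Omega\langle f-\varphi,\,d\varphi\,X_i\rangle\Big)_{i=1}^k\in\mathbb R^k .$$

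**Lemma 5.** *For $\delta$ small and $f,\psi$ as in Lemma 4,*
$$\|f-\psi\|_{W^{1,p}}\le C\big(E_p(f)+|\pi(f)-\pi(\psi)|\big).$$

*Proof.* By Lemma 4 it suffices to bound $\|f-\psi\|_{L^p}$. If this is impossible, there are $f_j,\psi_j\to\varphi$ uniformly with
$$E_p(f_j)+|\pi(f_j)-\pi(\psi_j)|=o(t_j),\qquad t_j:=\|f_j-\psi_j\|_{L^p}>0.$$
By Lemma 3, $df_j$ and $d\psi_j$ tend to $d\varphi$ in every $L^q$, $q<\infty$. By Lemma 4, $w_j=(f_j-\psi_j)/t_j$ is bounded in $W^{1,p}$. A subsequence converges weakly in $W^{1,p}$, and strongly in $L^p$, to some $w$ with $\|w\|_{L^p}=1$.

The component of $w_j$ normal to $N$ at $\psi_j$ is $O(|f_j-\psi_j||w_j|)$. Hence $w=d\varphi\,X$ for a $W^{1,p}$ vector field $X$. Moreover,
$$\operatorname{sym}\big((df_j+d\psi_j)^Tdw_j\big)=t_j^{-1}(f_j^*h-g)\longrightarrow0\quad\text{in }L^p .$$
In the limit, $\mathcal L_Xg=2\operatorname{sym}(d\varphi^Tdw)=0$, so $X\in\mathfrak k$. The condition on $\pi$ gives $X\perp\mathfrak k$. Thus $w=0$, a contradiction. ∎

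The set $\mathcal I_\delta=\{\psi\in\mathcal I:\|\psi-\varphi\|_{L^\infty}\le\delta\}$ is compact by Lemma 3. For small $\delta$, Lemma 5 shows that $\pi|_{\mathcal I_\delta}$ is injective, hence a homeomorphism onto its image. By invariance of domain, statement 4 is therefore equivalent to:

$(*)$ *For every $\varphi\in\mathcal I$ and all small $\delta>0$, the set $\pi(\mathcal I_\delta)$ is a neighbourhood of $0$ in $\mathbb R^k$.*

We prove $1\Rightarrow2\Rightarrow3\Rightarrow(*)\Rightarrow1$. The first implication is immediate, with $\theta=1$.

**$2\Rightarrow3$.** We use the mechanism behind the example in [CDM2]. Extend $\varphi$ and $X$ smoothly beyond $\overline\Omega$, and let $F_t$ be the flow of $X$. The smooth tensor $T=\mathcal L_X(\varphi^*h)$ vanishes on $\Omega$, so all its derivatives vanish on $\overline\Omega$. For $f_t=\varphi\circ F_t$ and every $\ell$ it follows that
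$$f_t^*h-g=\int_0^tF_s^*T\,ds=O(t^\ell)\quad\text{uniformly on }\Omega .$$
Since $f_t$ preserves orientation, $\|e_{f_t}\|_{L^\infty}=O(t^\ell)$. Statement 2 gives $\varphi_t\in\mathcal I$ with $\|f_t-\varphi_t\|_{L^1}=O(t^2)$. Hence $(\varphi_t-\varphi)/t\to d\varphi\,X$ in $L^1$.

**$3\Rightarrow(*)$.** For small $\delta$ and all $\psi\in\mathcal I_\delta$, Lemma 3 shows that
$$L_\psi:\mathfrak k\to\mathbb R^k,\qquad L_\psi X=\Big(\int\langle d\psi\,X,d\varphi\,X_i\rangle\Big)_i$$
is invertible. By compactness and injectivity there is $c>0$ such that $|\pi(\psi)|\ge c$ for all $\psi\in\mathcal I$ with $\|\psi-\varphi\|_{L^\infty}=\delta$.

Given $b\in\mathbb R^k$ with $|b|<c/2$, let $\psi$ minimise $|\pi(\psi)-b|$ over $\mathcal I_\delta$. Comparison with $\varphi$ gives $|\pi(\psi)|<c$, so $\|\psi-\varphi\|_{L^\infty}<\delta$. Choose $X$ with $L_\psi X=b-\pi(\psi)$, and apply statement 3 at $\psi$. The resulting maps $\psi_j$ are equi-Lipschitz, so they converge uniformly to $\psi$ and eventually lie in $\mathcal I_\delta$. Also
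$$\pi(\psi_j)-b=(1-t_j)\big(\pi(\psi)-b\big)+o(t_j).$$
Minimality forces $\pi(\psi)=b$.

**$(*)\Rightarrow1$.** By (2.4) there is $z\in N$ with $\|d(f,z)\|_{L^p}\le C(1+E_p(f))$. By cocompactness, some $\varphi\in\mathcal I$ has its image within a fixed distance of $z$. With (2.1), this proves (R$_p$) when $E_p(f)\ge\varepsilon_0$.

By Lemma 1 it remains to treat $\Lambda$-Lipschitz maps into $K$. Suppose there are such maps with
$$\inf_{\psi\in\mathcal I}\|\mathcal D(f_j,\psi)\|_{L^p}>jE_p(f_j).$$
The left side is bounded, so $E_p(f_j)\to0$. By Lemma 3 we may assume that $f_j\to\varphi\in\mathcal I$ uniformly. For large $j$, $(*)$ gives $\psi_j\in\mathcal I_\delta$ with $\pi(\psi_j)=\pi(f_j)$. Lemma 5 and (2.2) then give $\|\mathcal D(f_j,\psi_j)\|_{L^p}\le CE_p(f_j)$, a contradiction. This proves Theorem A. ∎

### Proof of Corollary B

**(a)** We verify statement 3. It is trivial if $k=0$. If $\partial\Omega=\emptyset$, compose $\varphi$ with the flow of $X$.

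Now let $h$ be analytic. Nomizu's theorem [No] states that on a simply connected analytic Riemannian manifold, a Killing field on a connected open subset extends to a Killing field on the whole manifold. Killing fields of an analytic metric are analytic.

Cover $\overline\Omega$ by finitely many open sets $O_a'\Subset O_a$ such that $O_a\cap\Omega$ is connected and $\varphi$ embeds $O_a$ in a simply connected open set $V_a\subset N$. The field $\varphi_*X$ on $\varphi(O_a\cap\Omega)$ extends to a Killing field $Y_a$ on $V_a$. For some $\tau>0$ and all $|t|<\tau$ we can define
$$\varphi_t=\mathrm{Fl}^{Y_a}_t\circ\varphi\quad\text{on }O_a'\cap\Omega .$$
At a fixed $x\in O_a'\cap O_b'\cap\Omega$, both definitions are analytic in $t$, and both equal $\varphi(\mathrm{Fl}_t^Xx)$ for $t$ near $0$. So they agree for all $|t|<\tau$. Thus $\varphi_t\in\mathcal I$ is well defined, and $(\varphi_t-\varphi)/t\to d\varphi\,X$ uniformly.

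**(b)** An isometry between connected open subsets of a complete, simply connected, analytic manifold extends to a global isometry [KN, Chapter VI, §6]. Apply this to $\varphi\in\mathcal I$ on a small ball. Isometric immersions of the connected set $\Omega$ are determined by their 1-jet at one point, so the extension agrees with $\varphi$ on $\Omega$. Now use (a).

**(c)** Generic metrics have no nontrivial local isometries. This goes back to Sunada [Su], and we include a proof.

Take coordinate balls $B,B'$ with disjoint closures from a countable base. Let $Z_{B,B'}$ be the set of metrics for which $B$ admits an isometric immersion into $\overline{B'}$. It is $C^\infty$-closed, by the equation $\nabla d\psi=0$ and Arzelà–Ascoli.

To see that it has empty interior, consider the isometry invariants
$$J_h=(\Delta_h^i\,\mathrm{Scal}_h)_{i=0}^n:N\to\mathbb R^{n+1}.$$
The set $J_h(\overline{B'})$ has measure zero. Fix $x\in B$, put $r=d(x,\cdot)$, and set
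$$h_s=\exp\Big(2\chi\sum_{i=0}^ns_ir^{2i+2}\Big)h,$$
where $\chi$ has small support in $B$ and equals $1$ near $x$. The value $\Delta^i\mathrm{Scal}(x)$ depends only on the $(2i+2)$-jet of the metric. So the Jacobian of $s\mapsto J_{h_s}(x)$ at $s=0$ is triangular, with diagonal entries $-2(n-1)(\Delta^{i+1}r^{2i+2})(x)\ne0$. Hence there are arbitrarily small $s$ with $J_{h_s}(x)\notin J_h(\overline{B'})=J_{h_s}(\overline{B'})$. For these $s$ we have $h_s\notin Z_{B,B'}$.

Outside the union of the sets $Z_{B,B'}$, every local isometry is the identity. For such a metric every body has $k=0$ and $\mathcal I=\{\mathrm{id}\}$, so (a) applies. ∎

## 4. Proof of Theorem C

A Hölder metric cannot be differentiated, so the linearisation in Lemma 5 is unavailable. Instead we show that $f$ acts almost linearly on eigenfunctions. This reduces the problem to a finite-dimensional group action. Embedding by eigenfunctions is an idea of Bérard, Besson and Gallot [BBG].

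We use standard Calderón–Zygmund and Schauder theory for divergence-form operators with Hölder coefficients [GM, Chapters 5 and 7]. Fix $0<\beta<\alpha$.

* The operator $1-\Delta:W^{1,q}\to W^{-1,q}$ is an isomorphism for $1<q<\infty$. Call its inverse $R$.
* For large $q$, $\|R(F+*d\omega)\|_{C^{1,\beta}}\le C(\|F\|_{L^q}+\|\omega\|_{C^{0,\beta}})$ for functions $F$ and $(n-1)$-forms $\omega$.

In particular, a power of $R$ maps $L^2$ boundedly into $C^1$. If $\Pi_\lambda$ is the $L^2$-projection onto the $\lambda$-eigenspace of $-\Delta$, the Fredholm alternative gives
$$\|v-\Pi_\lambda v\|_{W^{1,p}}\le C\|(\Delta+\lambda)v\|_{W^{-1,p}}.\tag{4.1}$$

**Step 1: $\Phi$ is an embedding.** Let $v$ be smooth, and write $v=R(v-*d{*dv})$. Approximating $*dv$ in $C^{0,\beta}$ by smooth forms shows that $v$ is a $C^1$ limit of functions $RF$ with $F$ bounded. For such $F$, the heat flow satisfies $e^{t\Delta}F\to F$ in $L^q$ as $t\downarrow0$. Also, the eigenfunction expansion of $Re^{t\Delta}F$ converges in $C^1$ for $t>0$.

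So finite sums of eigenfunctions approximate the inclusion $M\subset\mathbb R^m$ in $C^1$. Embeddings form a $C^1$-open set, so $\Phi$ is an embedding for large $\lambda_*$. In particular $\Phi$ is bi-Lipschitz, and it suffices to bound the second term in (1.1).

**Step 2: reduction.** Elements of $\mathcal I$ are $C^1$ coverings, and have degree one by comparing volumes. Thus $\mathcal I=\mathrm{Isom}_+(M,g)$.

Both estimates are trivial if $E_p(f)$ is bounded below. For small energy, Lemma 1 reduces them to $\Lambda$-Lipschitz maps. For (1.1) this uses the bound on $|\{f\ne f'\}|$ together with $|d(\Phi\circ f)|\le C(1+e_f)$.

An isometry $\psi$ satisfies $\Phi\circ\psi=O\Phi$ for an orthogonal matrix $O$. Hence (1.1) is invariant under composition with isometries. Arguing by contradiction with Lemma 3, as in Section 3, it suffices to prove (1.1) for $\Lambda$-Lipschitz maps $f$ uniformly close to the identity. Such maps have degree one. Put $\varepsilon=E_p(f)$.

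**Step 3: $f$ is almost linear.** Apply Lemma 2 and (4.1) to each $u_i\circ f$. We obtain a $\nu\times\nu$ matrix $A$ with
$$\|\Phi\circ f-A\Phi\|_{W^{1,p}}\le C\varepsilon.\tag{4.2}$$
Here $A_{ij}=\int(u_i\circ f)u_j$ if $u_i$ and $u_j$ have the same eigenvalue, and $A_{ij}=0$ otherwise. In particular, $A$ is close to $I$.

Let $GL(\nu)$ act on $V=\mathbb R^\nu\times\mathrm{Sym}_\nu$ by $B\cdot(y,Q)=(By,BQB^T)$. Define
$$\Xi=\big(\Phi,(\langle du_i,du_j\rangle)_{ij}\big):M\to V,\qquad\mu=\Xi_*\mathrm{vol}_g .$$
Pointwise, $\langle d(u_i\circ f),d(u_j\circ f)\rangle=\langle du_i,du_j\rangle\circ f+O(e_f)$. With (4.2), this gives $\|A\cdot\Xi-\Xi\circ f\|_{L^1}\le C\varepsilon$. For each polynomial $P$ on $V$, the degree formula now yields
$$\int P\,d(A_*\mu)=\int P(\Xi\circ f)\,f^*\mathrm{vol}_g+O_P(\varepsilon)=\int P\,d\mu+O_P(\varepsilon).\tag{4.3}$$

**Step 4: symmetries of $\mu$ are isometries.** Suppose $B_*\mu=\mu$. Then $B$ preserves $\operatorname{supp}\mu=\Xi(M)$, which is a graph over $\Phi(M)$. So $\varphi=\Phi^{-1}\circ B\Phi$ is a $C^1$ diffeomorphism with $\Xi\circ\varphi=B\cdot\Xi$. The second component of this identity reads
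$$\langle du_i,du_j\rangle\circ\varphi=\langle d(u_i\circ\varphi),d(u_j\circ\varphi)\rangle .$$
The $du_i$ span each cotangent space, so $\varphi$ is an isometry.

**Step 5: $A$ is close to a symmetry.** Let $\mu_\ell$ be the functional that $\mu$ defines on polynomials of degree at most $\ell$. It is a vector in a finite-dimensional representation of $GL(\nu)$. The spaces
$$\mathfrak g_\ell=\{Z\in\mathfrak{gl}(\nu):Z\cdot\mu_\ell=0\}$$
decrease with $\ell$, so they are constant from some $\ell$ on. Fix that $\ell$. For $Z\in\mathfrak g_\ell$, the matrix $\exp Z$ preserves all moments of the compactly supported measure $\mu$. It therefore preserves $\mu$.

By the inverse function theorem, $A=\exp Y\exp Z$ with $Y\perp\mathfrak g_\ell$ and $Z\in\mathfrak g_\ell$ both small. By (4.3),
$$C\varepsilon\ge|A\cdot\mu_\ell-\mu_\ell|=|Y\cdot\mu_\ell|+O(|Y|^2)\ge c|Y|.$$
Thus $|A-\exp Z|\le C\varepsilon$. Step 4 gives an isometry $\varphi$ with $\Phi\circ\varphi=(\exp Z)\Phi$. It preserves orientation, since $\exp(tZ)$ connects it to the identity. Now (4.2) proves (1.1).

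**Step 6: proof of (1.2).** Let $f$ be $\Lambda$-Lipschitz with small energy, and let $\varphi$ be given by (1.1). Then $f$ is uniformly close to $\varphi$. Since $\mathcal I$ is compact, the constants in Lemma 4 can be chosen uniformly. That lemma and Hölder's inequality give
$$\|df-d\varphi\|_{L^p}\le C\big(E_p(f)+\|f-\varphi\|_{L^p}^\alpha\big),$$
and (1.2) follows.

**Step 7: sharpness.** Let $\alpha<1$ and $M=\mathbb R^n/\mathbb Z^n$. The Weierstrass function $W(s)=\sum_{j\ge0}2^{-j\alpha}\cos(2\pi2^js)$ is $C^{0,\alpha}$. For small $\kappa>0$, let $b$ be a circle diffeomorphism with $b'=1+\kappa W$. Put $\Theta(y)=(b(y_1),y_2,\dots,y_n)$, and let $g\in C^{0,\alpha}$ be the push-forward of the flat metric under $\Theta$.

Choose a smooth periodic function $\chi$ that equals $0$ on an interval $J_0$ and $1$ on an interval $J_1$. Define $f_t$ by
$$f_t(\Theta(y))=\Theta(y_1+t\chi(y_2),y_2,\dots,y_n).$$
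Then $E_p(f_t)\le Ct$.

Isometries outside a fixed neighbourhood of the identity stay a definite distance from $f_t$ as $t\to0$. Those near the identity have the form $\varphi(\Theta(y))=\Theta(y+s)$. For these, the $y_1$-derivative of the first coordinate of $(f_t-\varphi)\circ\Theta$ is
$$\kappa\big(W(y_1+t\chi(y_2))-W(y_1+s_1)\big).$$
Integrate over $y_2\in J_0$ and over $y_2\in J_1$, and use the triangle inequality. This gives
$$\|f_t-\varphi\|_{W^{1,p}}\ge c\|W(\cdot+t)-W\|_{L^1}.$$
For $t=2^{-j-1}$, the Fourier coefficient of $W(\cdot+t)-W$ at frequency $2^j$ has modulus $2^{-j\alpha}$. Along this sequence, $\inf_\varphi\|f_t-\varphi\|_{W^{1,p}}\ge ct^\alpha$. ∎

## 5. Proof of Theorem D

Let $n\ge3$, $G=\mathrm{Isom}_+(\mathbb H^n)$ and $S=\partial\mathbb H^n$. Fix a base point $o$. We use three classical facts; see [CDP, Chapter 3], [DK] and [Mo].

* **(F1)** There is $L_0$ such that any path that is within distance $1$ of a unit-speed geodesic on each parameter interval of length at most $L_0$ is a quasi-geodesic, with universal constants. Quasi-geodesics stay uniformly close to geodesics (the Morse lemma).
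* **(F2)** A quasi-isometric embedding $\mathbb H^n\to\mathbb H^n$ induces a quasiconformal homeomorphism of $S$. If such maps have common constants and converge locally uniformly to the identity, their boundary maps converge uniformly to the identity.
* **(F3)** A quasiconformal homeomorphism of $S$ has an invertible derivative almost everywhere. If this derivative is almost everywhere conformal, the map is Möbius.

**Step 1: local isometries.** For $a,b\in G$ and $L\ge1$,
$$\sup_{B(x,L)}\mathcal D(a,b)\le C_L\|d(a,b)\|_{L^p(B(x,1))}.\tag{5.1}$$
To see this, take $x=o$ and $b=\mathrm{id}$ by invariance. For $a$ near the identity, both sides are comparable to the distance from $a$ to $\mathrm{id}$ in $G$, because a nonzero Killing field cannot vanish on a ball. When $d(ao,o)$ is large, both sides are comparable to it. Compactness handles the remaining $a$.

Put $\varepsilon(x)=\|e_f\|_{L^p(B(x,3))}$. This function is continuous, tends to $0$ at infinity, and satisfies $\|\varepsilon\|_{L^p}=C\|e_f\|_{L^p}$. All balls of radius $2$ are congruent, so Corollary B(b) gives $a_x\in G$ with
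$$\|\mathcal D(f,a_x)\|_{L^p(B(x,2))}\le C\|e_f\|_{L^p(B(x,2))},\tag{5.2}$$
where $C=C(n,p)$. By (5.1),
$$\sup_{B(x,L)}d(a_x,a_y)\le C_L\,\varepsilon(x)\qquad\text{if }d(x,y)\le1.\tag{5.3}$$
Define $q(x)=a_x(x)$. From (5.3), directly and by chaining,
$$d(q(x),q(y))\le d(x,y)+C\varepsilon(x)\qquad\text{if }d(x,y)\le1,\tag{5.4}$$
$$\sup_{B(x,L)}d(q,a_x)\to0\quad\text{as }x\to\infty,\text{ for each }L.\tag{5.5}$$

**Step 2: $q$ is a quasi-isometric embedding.** In this step and the next, constants may depend on $f$.

By (5.4), $q$ is coarsely Lipschitz. By (5.5) and (F1), there is a ball $B=B(o,R)$ such that $q$ maps geodesic segments missing $B$ to uniform quasi-geodesics. Hence rays from $o$ are mapped to uniform quasi-geodesic rays. Their endpoints define a map $F:S\to S$, which is continuous by the Morse lemma.

Two distinct nearby points of $S$ are joined by a geodesic missing $B$. Its image is a quasi-geodesic line, which has distinct endpoints. So $F$ is locally injective, and by invariance of domain it is a covering. Since $n\ge3$, $F$ is a homeomorphism.

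It remains to bound $d(q(x),q(y))$ from below when $[x,y]$ meets $B$. If $x$ or $y$ lies in $B(o,R+1)$, the bound along rays from $o$ suffices. Otherwise the directions of $x$ and $y$ from $o$ are uniformly separated, and so are their images under $F$. The Morse lemma then gives
$$d(q(x),q(y))\ge d(q(x),q(o))+d(q(y),q(o))-C\ge c\,d(x,y)-C' .$$
By (F2), $F$ is quasiconformal.

**Step 3: $q$ is asymptotic to an isometry.** We use the zooming argument from the proof of Mostow rigidity. Let $\sigma_j\in G$ be any sequence with $x_j=\sigma_j(o)\to\infty$, and put $b_j=(a_{x_j}\sigma_j)^{-1}$. By (5.5), $b_j\circ q\circ\sigma_j\to\mathrm{id}$ locally uniformly. By (F2),
$$b_j\circ F\circ\sigma_j\to\mathrm{id}\quad\text{uniformly on }S.\tag{5.6}$$

Identify $S$ with $\mathbb R^{n-1}\cup\{\infty\}$. Let $z$ be a point with $z,F(z)\ne\infty$ at which $DF(z)$ exists and is invertible. Take $\sigma_j(w)=z+w/j$. Then $j(F\circ\sigma_j-F(z))\to DF(z)$ pointwise. Möbius maps preserve absolute cross-ratios, so by (5.6) the linear map $DF(z)$ preserves them too. Hence $DF(z)$ is conformal.

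By (F3), $F$ is Möbius, and by (5.6) it has degree one. So $F$ is the boundary map of some $\varphi\in G$. For an arbitrary sequence $\sigma_j$ as above, (5.6) now says that $b_j\varphi\sigma_j\to\mathrm{id}$ in $G$. Evaluating at $o$ gives $d(\varphi(x_j),q(x_j))\to0$.

Replace $f$ by $\varphi^{-1}\circ f$ and $a_x$ by $\varphi^{-1}a_x$. We then have
$$r(x):=d(q(x),x)\to0\quad\text{as }x\to\infty.\tag{5.7}$$

**Step 4: a pointwise bound.** From now on, constants depend only on $n$ and $p$. For a unit vector $v\in T_x\mathbb H^n$, let $\gamma_v(t)=\exp_x(tv)$. Let $\beta_v(y)=\lim_{t\to\infty}(d(y,\gamma_v(t))-t)$ be its Busemann function. Summing (5.4) along the ray gives
$$d(q(x),\gamma_v(j))-j\le C\sum_{i=0}^{j-1}\varepsilon(\gamma_v(i))+r(\gamma_v(j)).$$
Write $q(x)=\exp_xw$, so that $|w|=r(x)$. The function $\beta_v$ is convex, vanishes at $x$, and has gradient $-v$ there. Letting $j\to\infty$ and using (5.7), we get
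$$-\langle v,w\rangle\le\beta_v(q(x))\le C\sum_{i\ge0}\varepsilon(\gamma_v(i)).$$
Take positive parts and average over $v$. If $A_t$ denotes the mean over spheres of radius $t$, the result is
$$r(x)\le\rho(x):=C\sum_{i\ge0}(A_i\varepsilon)(x).\tag{5.8}$$

**Step 5: conclusion.** We recall the classical decay of spherical means. The operator $A_t$ is symmetric, preserves positivity, and is a contraction on $L^1$ and $L^\infty$. In the upper half-space, with height $y$, we have $A_t(y^{1/2})=\omega(t)y^{1/2}$, where
$$\omega(t)=\frac1{|\mathbb S^{n-1}|}\int_{\mathbb S^{n-1}}(\cosh t-v_n\sinh t)^{-1/2}\,dv\le C(\sinh t)^{-1/2}.$$
Here we used that $(1-v_n)^{-1/2}$ is integrable on $\mathbb S^{n-1}$ for $n\ge3$. Schur's test gives $\|A_t\|_{L^2\to L^2}\le\omega(t)$. By interpolation, $\|A_t\|_{L^p\to L^p}\le Ce^{-ct}$ with $c=c(p)>0$. Hence $\|\rho\|_{L^p}\le C\|e_f\|_{L^p}$.

For $x'\in B(x,1)$, (5.3) and (5.8) give $d(a_x(x'),x')\le C\varepsilon(x)+\rho(x')$. By (5.1) and (5.2),
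$$\|\mathcal D(f,\mathrm{id})\|_{L^p(B(x,1))}\le C\varepsilon(x)+C\|\rho\|_{L^p(B(x,1))}.$$
Raising this to the power $p$ and integrating in $x$ proves the estimate for $n\ge3$.

**Failure for $n=2$.** Work in the upper half-plane. Take $0\ne\tau\in C_c^\infty(\mathbb R)$ with $|\tau'|\le1/2$. Take a smooth $\chi:(0,\infty)\to[0,1]$ with $\chi=1$ on $(0,1]$ and $\chi=0$ on $[2,\infty)$. Define
$$f(x,y)=\big(x+\chi(y)\tau(x),\ y\,(1+\chi(y)\tau'(x))\big).$$
For $y\le1$, the differential in orthonormal frames is
$$\begin{pmatrix}1&0\\ y\tau''/(1+\tau')&1\end{pmatrix}.$$
So $e_f\le Cy$, and $e_f$ vanishes outside $\operatorname{supp}\tau\times(0,2]$. Since $\int_0^2y^{p-2}\,dy<\infty$, we have $e_f\in L^p$ for every $p>1$.

Suppose that $d(f,\varphi)\in L^p$ for some isometry $\varphi$. This function is Lipschitz, so it tends to $0$ at infinity. Then $\varphi$ has boundary map $x\mapsto x+\tau(x)$. That map fixes an interval pointwise but is not the identity, so it is not Möbius. This contradiction completes the proof. ∎

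## References

[BBG] P. Bérard, G. Besson, S. Gallot, *Embedding Riemannian manifolds by their heat kernel*, Geom. Funct. Anal. 4 (1994).

[CDM1] S. Conti, G. Dolzmann, S. Müller, *Optimal rigidity estimates for maps of a compact Riemannian manifold to itself*, SIAM J. Math. Anal. 56 (2024), 8070–8095.

[CDM2] S. Conti, G. Dolzmann, S. Müller, *Uniform $W^{2,m}$ approximation of almost isometric maps*, arXiv:2609.37249.

[CDP] M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.

[CLS] G.-Q. Chen, S. Li, M. Slemrod, *On asymptotic rigidity and continuity problems in nonlinear elasticity on manifolds and hypersurfaces*, arXiv:2104.01499.

[DK] C. Druţu, M. Kapovich, *Geometric Group Theory*, AMS, 2018.

[EPT] D. Engl, P. Plucinsky, I. Tobasco, *Variational derivation of the Flamant solution for a nonlinear elastic wedge*, arXiv:2605.17485.

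[FJM] G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002), 1461–1506.

[GM] M. Giaquinta, L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.

[HK] P. Hajłasz, P. Koskela, *Sobolev met Poincaré*, Mem. Amer. Math. Soc. 145 (2000).

[KM] R. Kupferman, C. Maor, *Linearization in incompatible elasticity for general ambient spaces*, arXiv:2402.08041.

[KMS] R. Kupferman, C. Maor, A. Shachar, *Reshetnyak rigidity for Riemannian manifolds*, Arch. Ration. Mech. Anal. 231 (2019), 367–408.

[KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.

[LN] S. Li, I. Newell, *A geometric rigidity estimate for codimension-1 immersions into spheres*, arXiv:2609.37665.

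[Mo] G. D. Mostow, *Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms*, Publ. Math. IHÉS 34 (1968).

[No] K. Nomizu, *On local and global existence of Killing vector fields*, Ann. of Math. 72 (1960).

[Su] T. Sunada, *Riemannian coverings and isospectral manifolds*, Ann. of Math. 121 (1985).

[Ta] M. Taylor, *Existence and regularity of isometries*, Trans. Amer. Math. Soc. 358 (2006).
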